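# A short pathwise proof of the comparison principle for stochastic Volterra equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the comparison theorem of Cañadas and Friesen for stochastic Volterra equations with nonnegativity preserving or completely monotone kernels. The proof works directly with the two given solutions, and it treats bounded and singular kernels together. Its main step is a pathwise inequality: the negative part of the difference of the solutions is at most the oscillation of a stochastic convolution whose integrands are controlled by that same negative part. Kolmogorov's estimate then forces both to vanish.

## 1. The theorem

Let $B$ be a Brownian motion on a filtered probability space satisfying the usual conditions. For $i=1,2$ consider

$$
X^i_t=g_i(t)+\int_0^tK(t-r)\,b_i(r,X^i_r)\,dr+\int_0^tK(t-r)\,\sigma(r,X^i_r)\,dB_r .\tag{1}
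$$

The coefficients $b_i,\sigma$ are Borel functions bounded in absolute value by $C(1+|x|)$. The input curves $g_i\in L^2_{\rm loc}(\mathbb R_+)\cap C((0,\infty))$ may be singular at $0$. Conditions on the coefficients are required only for almost every time.

As in [CF], solutions are taken in the version for which $X^i-g_i$ is continuous on $[0,\infty)$. For completeness, the appendix proves that under the hypotheses of [CF] the strong solutions exist, are unique, and have this property.

Following Alfonsi [A], a kernel $K\ge0$ with $K(0):=K(0+)\in(0,\infty)$ *preserves nonnegativity* if, for all $0\le t_1<\dots<t_n$ and $x_1,\dots,x_n\in\mathbb R$,

$$
\sum_{i\le j}x_iK(t_j-t_i)\ge0\ \text{ for all }j\le n
\quad\Longrightarrow\quad
\sum_{i:\,t_i\le t}x_iK(t-t_i)\ge0\ \text{ for all }t\ge0 .
$$

**Theorem 1.** *Assume the following.*

**(K)** *The kernel $K:(0,\infty)\to[0,\infty)$ is continuous and nonincreasing, and $\int_0^\delta K^2=O(\delta^{2\gamma})$ as $\delta\downarrow0$ for some $\gamma>0$. Moreover, either* (a) *$K$ preserves nonnegativity, or* (b) *$K$ is positive and log-convex.*

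**(O)** *We have $g_2-g_1=f+K*h$, where $f\ge0$ is nondecreasing and $h\in L^2_{\rm loc}(\mathbb R_+)$, and $b_1(t,x)\le b_2(t,x)+h(t)$ for all $x$.*

**(L)** *There is a constant $L$ such that $|\sigma(t,x)-\sigma(t,y)|\le L|x-y|$ for all $x,y$ and, for at least one $i\in\{1,2\}$, $b_i(t,x)-b_i(t,y)\le L(x-y)$ for all $x>y$.*

*Then any solutions of* (1) *satisfy*
$$\mathbb P\big(X^1_t\le X^2_t\text{ for all }t>0\big)=1 .$$

This contains the main theorem of Cañadas and Friesen, [CF, Theorem 2.5], in full:

- Their kernel is nonzero, continuous, and either nonincreasing and nonnegativity preserving, or completely monotone. In the second case $K(t)=\int e^{-\rho t}\mu(d\rho)$ by Bernstein's theorem. So $K$ is positive and nonincreasing, and it is log-convex by Hölder's inequality.
- Both alternatives of their Assumption 2.1 give the linear growth and the bound on $\int_0^\delta K^2$.
- Their comparability condition says that $g_i=\tilde g_i+K*h_i$ with $h_i\in L^2_{\rm loc}$, that $\tilde g_2-\tilde g_1\ge0$ is nondecreasing, and that $b_1+h_1\le b_2+h_2$. This gives (O) with $f=\tilde g_2-\tilde g_1$ and $h=h_2-h_1$.
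- Their coefficients $b_1,b_2,\sigma$ are Lipschitz, which gives (L).

Their further hypothesis $\int_0^T\sup_{[t,T]}|g_i|^{2+\delta}\,(1+h_i(t)^2)\,dt<\infty$ is not needed. We do not revisit their limiting argument for non-Lipschitz coefficients or their results on other classes of kernels.

## 2. Previous proofs and what is new

For $K\equiv1$ and constant $g_i$, the result is the classical comparison theorem for SDEs [IW, Chapter VI]. Alfonsi [A] proved it for nonincreasing nonnegativity preserving kernels and for completely monotone kernels, with constant $g_i$ and time-independent Lipschitz coefficients. Cañadas and Friesen [CF] extended his method to singular input curves and time-dependent coefficients.

That method constructs a splitting scheme which solves an auxiliary SDE on each time step, and applies the SDE comparison theorem step by step. It then requires three convergence arguments, in the mesh, in a regularisation of $g_i$, and in a regularisation of $K$ [CF, Propositions B.1 and B.2, Lemma A.3]. It also uses Alfonsi's theorem that bounded completely monotone kernels preserve nonnegativity. Splitting likewise underlies the invariance results of [AAS].

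Two other methods are known for related questions.

- Abi Jaber, Larsson and Pulido [ALP, Theorem 3.6] and Abi Jaber and El Euch [AE] construct nonnegative weak solutions. They use the resolvent of the first kind, modify the coefficients near the boundary, and pass to a weak limit.
- When the kernel is smooth up to $0$, semimartingale calculus is available. Huber [H, Lemma 3.8] proves comparison by Tanaka's formula for finite sums of exponentials, allowing Hölder diffusion coefficients. See also the positivity argument in [GJJ]. Such arguments reach singular kernels only through approximation.

**What is new.** Our proof introduces no auxiliary or approximating equation. It uses no SDE comparison theorem, resolvent, Itô or Tanaka formula, or stochastic Fubini theorem. These tools are replaced by a deterministic fact about translates of $K$ (Lemma 2) and by the pathwise inequality (10), which to my knowledge is new for Volterra processes. The weaker hypotheses of Theorem 1 come at no extra cost.

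**Borrowed ideas.** The triangular system (5) appears in the proof of [A, Lemma 2.5]. The induction for log-convex kernels is Kaluza's [Ka]. A form of Lemma 3 is obtained through resolvents in [ALP, AE]. Removing a stochastic convolution and then applying a maximum principle path by path is familiar from reflected SPDEs [NP].

## 3. Notation and standard estimates

Fix $T>0$ and $p\ge2$ with $\gamma p>1$. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and put $x^\pm=\max(\pm x,0)$ and $\operatorname{osc}_I Z=\max_I Z-\min_I Z$. Constants $C$ may change from line to line.

For $t\in[0,T]$ define $k_t\in L^2(0,T)$ by
$$k_t(r)=K(t-r)\mathbf 1_{\{r<t\}} .$$
In particular $k_0=0$. Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, we have, for $\delta=t-s>0$,

$$
\|k_t-k_s\|_{L^2}^2\le\int_0^\delta K^2+\int_0^s\big(K(r)^2-K(r+\delta)^2\big)\,dr\le2\int_0^\delta K^2\le C\delta^{2\gamma}.\tag{2}
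$$

Let $dM=a\,dt+v\,dB$ with $a,v$ progressively measurable, and put $(K*dM)_t=\int_0^Tk_t\,dM$. Identities involving $K*dM$ are meant almost surely for each $t$. Call $M$ *admissible* if $\int_0^Ta^2<\infty$ and $\sup_{[0,T]}|v|<\infty$ almost surely.

We use three textbook facts [RY, Chapters I and IV].

**Itô integrals.** An Itô integral vanishes almost surely on the event where its quadratic variation vanishes. Itô integrals tend to $0$ in probability if their quadratic variations do. Hence, for admissible $M$, the map $\varphi\mapsto\int_0^T\varphi\,dM$ is continuous in probability on $L^2(0,T)$.

**Moments.** For deterministic $\varphi$, the Burkholder–Davis–Gundy, Minkowski and Cauchy–Schwarz inequalities give

$$
\Big\|\int_0^T\varphi\,dM\Big\|_p^2\le C\int_0^T\varphi(r)^2\,\big\||a_r|+|v_r|\big\|_p^2\,dr .\tag{3}
$$

This holds for every $p\ge2$ and does not require admissibility.

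**Kolmogorov's estimate.** If $\|Z_u-Z_{u'}\|_p\le c|u-u'|^\gamma$ on a compact interval $I$, then $Z$ has a continuous version, and

$$
\|\operatorname{osc}_IZ\|_p\le C\,c\,|I|^\gamma .\tag{4}
$$

The usual dyadic proof gives $C=2\sum_{n\ge0}2^{n(1/p-\gamma)}$.

## 4. The proof

Alternatives (a) and (b) are used only in the first lemma.

**Lemma 2.** *For $0<s<t\le T$, the function $k_t\mathbf 1_{[0,s]}$ lies in the closed convex hull of $\{k_u:0\le u\le s\}$ in $L^2(0,T)$.*

*Proof.* Let $\delta=s/n$ and $t_j=j\delta$. Put $G=K$ in case (a) and $G=K(\cdot+\delta)$ in case (b). Since $0<G(0)<\infty$, the triangular system

$$
G(t-t_i)=\sum_{j=i}^nw_j\,G(t_j-t_i),\qquad 1\le i\le n,\tag{5}
$$

has a unique solution $w_1,\dots,w_n$.

*The weights are nonnegative.* In case (a), fix $l$ and choose $x_1,\dots,x_n$ with $\sum_{i\le j}x_iK(t_j-t_i)=\mathbf 1_{\{j=l\}}$ for all $j$. Multiplying (5) by $x_i$ and summing gives $w_l=\sum_ix_iK(t-t_i)$. This is nonnegative because $K$ preserves nonnegativity.

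In case (b), $w_n>0$. Suppose that $w_{i+1},\dots,w_n\ge0$. By log-convexity, $G(x+\delta)/G(x)$ is nondecreasing in $x$, so

$$
\sum_{j>i}w_jG(t_j-t_i)\le\frac{G(t-t_i)}{G(t-t_{i+1})}\sum_{j>i}w_jG(t_j-t_{i+1})=G(t-t_i).
$$

Row $i$ of (5) now gives $w_i\ge0$.

*Their sum is at most $1$.* If they are not all zero, take the first $i$ with $w_i>0$. Row $i$ shows that $G(t-t_i)>0$. Since $G$ is nonincreasing, it also shows that $G(t-t_i)\ge G(t-t_i)\sum_jw_j$. Thus $\sum_jw_j\le1$. As $k_0=0$, the function $\sum_jw_jk_{t_j}$ lies in the convex hull.

*Convergence.* For $u\in\{t_1,\dots,t_n,t\}$, let $\tilde k_u$ be the step function on $[0,s)$ that equals $G(u-t_i)$ on $[t_{i-1},t_i)$ if $t_i\le u$, and $0$ otherwise. Then (5) says that $\tilde k_t=\sum_jw_j\tilde k_{t_j}$. Hence

$$
\Big\|k_t-\sum_jw_jk_{t_j}\Big\|_{L^2(0,s)}\le2\max_u\|k_u-\tilde k_u\|_{L^2(0,s)} .
$$

In case (a), the maximum tends to $0$ as $n\to\infty$ because $K$ is uniformly continuous on $[0,T]$. In case (b), $K(u-r+\delta)\le\tilde k_u(r)\le K(u-r)$ for $r<\min(u,s)$. So the maximum is at most $\|K-K(\cdot+\delta)\|_{L^2(0,T)}$, which tends to $0$. ∎

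**Lemma 3.** *Let $f:[0,T]\to\mathbb R$ be nondecreasing, let $M$ be admissible, and let $V=f+K*dM$ have continuous paths. For $0<s<t\le T$, almost surely,*

$$
V_t\ge\min_{[0,s]}V+\int_s^tK(t-r)\,dM_r .\tag{6}
$$

*Proof.* If $\varphi=\sum_jw_jk_{u_j}$ is a finite convex combination with all $u_j\in[0,s]$, then almost surely

$$
f(t)+\int_0^T\varphi\,dM=\sum_jw_j\big(f(t)-f(u_j)+V_{u_j}\big)\ge\min_{[0,s]}V .
$$

By Lemma 2 and continuity in probability, the same lower bound holds for $\varphi=k_t\mathbf 1_{[0,s]}$. Add $\int_s^tk_t\,dM$ to both sides. ∎

Thus $V$ cannot reach a new minimum during an interval on which $M$ is nondecreasing.

**Proposition 4.** *Let $f:[0,T]\to[0,\infty)$ be nondecreasing, let $dM=a\,dt+v\,dB$ be admissible, and let $D=f+K*dM$ have continuous paths. Suppose that, for a constant $\Lambda$,*
$$a_t^-+|v_t|\le\Lambda|D_t|\qquad\text{whenever }D_t<0 .$$
*Then almost surely $D\ge0$ on $[0,T]$.*

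*Proof.* Note that $D_0=f(0)\ge0$. Put

$$
\tau=\inf\{t:D_t\le-1\}\wedge T,\qquad
\chi_t=\mathbf 1_{\{D_t<0,\ t\le\tau\}},\qquad
m(t)=\sup_{r\le t}\|D^-_{r\wedge\tau}\|_p\le1 .
$$

**Step 1: the part of $M$ that can push a negative $D$ lower.** Let
$$dN=\chi\,(a^-dt-v\,dB),\qquad W=K*dN .$$
By hypothesis, $\chi_r(a_r^-+|v_r|)\le\Lambda D^-_{r\wedge\tau}$. So (2) and (3) give

$$
\|W_u-W_{u'}\|_p\le C\,m(t)\,|u-u'|^\gamma,\qquad u,u'\in[0,t].\tag{7}
$$

By (4) we may take $W$ continuous, and

$$
\|\operatorname{osc}_{[s,t]}W\|_p\le C_*\,m(t)\,(t-s)^\gamma,\qquad 0\le s<t\le T,\tag{8}
$$

where $C_*$ does not depend on $s$ or $t$.

**Step 2: the pathwise inequality.** The continuous process $V=D+W$ equals $f+K*d(M+N)$, and
$$d(M+N)=(a+\chi a^-)\,dt+(1-\chi)v\,dB$$
is admissible. Apply Lemma 3 to $M+N$. On the event that $\chi=1$ throughout $[s,t]$, the integral in (6) almost surely equals $\int_s^tK(t-r)a_r^+\,dr\ge0$. Hence, outside a single null set, for all rational $0<s<t\le T$,

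$$
\chi=1\text{ on }[s,t]\quad\Longrightarrow\quad V_t\ge\min_{[0,s]}V .\tag{9}
$$

Fix a path outside this null set and a time $u\le\tau$. Let $\theta$ be the first time at which $V$ attains its minimum over $[0,u]$. We claim that $D_\theta\ge0$.

Otherwise $\theta>0$, and by continuity $\chi=1$ on $[s,\theta]$ for some rational $s\in(0,\theta)$. Letting $t\uparrow\theta$ through the rationals in (9) gives $V_\theta\ge\min_{[0,s]}V$. The minimum is then already attained in $[0,s]$, contrary to the choice of $\theta$.

It follows that $D_u+W_u=V_u\ge V_\theta\ge W_\theta$. Therefore, almost surely,

$$
\boxed{\,D_u^-\le W_u-\min_{[0,u]}W\qquad\text{for all }u\le\tau .\,}\tag{10}
$$

**Step 3: conclusion.** Choose $\delta>0$ with $C_*\delta^\gamma\le\frac12$. Suppose that $m(s)=0$ for some $s<T$, as is true for $s=0$. Then $W=0$ on $[0,s]$ by (7). For $t=(s+\delta)\wedge T$, inequalities (10) and (8) give

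$$
m(t)\le\|\operatorname{osc}_{[0,t]}W\|_p=\|\operatorname{osc}_{[s,t]}W\|_p\le\tfrac12m(t).
$$

Since $m(t)$ is finite, $m(t)=0$. After finitely many steps, $m(T)=0$. By continuity, almost surely $D\ge0$ on $[0,\tau]$, and this forces $\tau=T$. ∎

**Proof of Theorem 1.** The function $K*h$ is continuous on $[0,T]$ by (2) and the Cauchy–Schwarz inequality. So $f=g_2-g_1-K*h$ is continuous on $(0,T]$. Being nonnegative and nondecreasing, it extends continuously to $0$. Consequently

$$D=X^2-X^1=(X^2-g_2)-(X^1-g_1)+f+K*h$$

is continuous on $[0,T]$. It satisfies $D=f+K*(a\,dt+v\,dB)$, where

$$
a_t=h(t)+b_2(t,X^2_t)-b_1(t,X^1_t),\qquad v_t=\sigma(t,X^2_t)-\sigma(t,X^1_t).
$$

Set $a=v=0$ at time $0$ and on a Borel null set of times outside which the conditions on the coefficients hold. Linear growth gives $\int_0^Ta^2<\infty$, and (L) gives $|v|\le L|D|$. So $a\,dt+v\,dB$ is admissible.

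By (O), $a_t\ge b_i(t,X^2_t)-b_i(t,X^1_t)$ for both $i=1$ and $i=2$. Choosing $i$ as in (L), we get $a_t^-\le L|D_t|$ whenever $D_t<0$. Proposition 4 applies with $\Lambda=2L$. Letting $T$ run through the positive integers completes the proof. ∎

**Remark.** Suppose that $K\equiv1$, that $f$ is constant, and that $a=0$. Then Tanaka's formula and Skorokhod's lemma show that (10) is an equality. So (10) can be read as the half of that classical identity which survives when $D$ is not a semimartingale.

## Appendix. The solutions in the setting of [CF]

This appendix is not used in the proof above. It checks, by the usual contraction argument, that the solutions named in [CF, Theorem 2.5] exist, are unique, and have $X^i-g_i$ continuous. We drop the index $i$.

In that theorem $b$ and $\sigma$ are Lipschitz in $x$, and $|b|+|\sigma|\le C(1+|x|)^\xi$ with $\xi\in[0,1]$. Put $\psi=(1+|g|)^\xi$. Assumption 2.1 of [CF] gives $\gamma\in(0,\frac12]$ and one of the following:

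1. $\psi\in L^\infty(0,T)$ and $\|k_t-k_s\|_{L^2}\le C|t-s|^\gamma$.
2. $g\in L^q(0,T)$ and $\|k_t-k_s\|_{L^{2+\eta}}\le C|t-s|^\gamma$, where $\eta>0$ and
$$q>2\xi\,\frac{1+1/\eta}{\gamma+\eta/(4+2\eta)}\ge2\xi\,\frac{2+\eta}{\eta}.$$

In the second case $\psi\in L^{2(2+\eta)/\eta}(0,T)$. So in both cases Hölder's inequality gives

$$
\|(k_t-k_s)\psi\|_{L^2}\le C|t-s|^\gamma .\tag{11}
$$

**Existence and continuity.** Take $p>1/\gamma$. Consider the Banach space of continuous maps $U:[0,T]\to L^p(\Omega)$ adapted to the augmented filtration of $B$, with norm $\sup_te^{-\lambda t}\|U_t\|_p$. Using progressively measurable versions, define

$$\Phi(U)=K*\big(b(\cdot,g+U)\,dt+\sigma(\cdot,g+U)\,dB\big).$$

The integrands are bounded in absolute value by $C(\psi+|U|)$. By (2), (3) and (11), $\|\Phi(U)_t-\Phi(U)_s\|_p\le C_U|t-s|^\gamma$. Thus $\Phi$ maps the space into itself, and $\Phi(U)$ has a continuous version by (4). Also, by (3),

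$$
\|\Phi(U)_t-\Phi(U')_t\|_p^2\le C\int_0^tK(t-r)^2\,\|U_r-U'_r\|_p^2\,dr .
$$

So $\Phi$ is a contraction once $C\int_0^Te^{-2\lambda r}K(r)^2dr<1$, which holds for large $\lambda$. Its fixed point $U$ gives a strong solution $X=g+U$ with $X-g$ continuous.

**Uniqueness.** Let $X'$ be progressively measurable with paths in $L^2(0,T)$, and suppose that it solves (1) $dt\otimes\mathbb P$-almost everywhere. Let $\zeta$ be the first time at which $\int_0^t(X-X')^2$ reaches $1$, with $\zeta=\infty$ if this does not happen by time $T$.

The function $y(t)=\mathbb E[\mathbf 1_{\{t\le\zeta\}}(X_t-X'_t)^2]$ is integrable. Stopping the integrands at $\zeta$ and using (3) with $p=2$ gives $y\le C\,K^2*y$ almost everywhere. Multiply by $e^{-2\lambda t}$ and integrate over $[0,T]$. For large $\lambda$ this yields $y=0$ almost everywhere. Hence $\zeta=\infty$ almost surely and $X=X'$ almost everywhere. In particular, the solutions constructed for different $T$ agree.

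## References

[A] A. Alfonsi, *Nonnegativity preserving convolution kernels. Application to Stochastic Volterra Equations in closed convex domains and their approximation*, Stochastic Process. Appl. 181 (2025), 104535.

[AAS] E. Abi Jaber, A. Alfonsi and G. Szulda, *Weak solutions of Stochastic Volterra Equations in convex domains with general kernels*, arXiv:2506.04911.

[AE] E. Abi Jaber and O. El Euch, *Markovian structure of the Volterra Heston model*, Statist. Probab. Lett. 149 (2019), 63–72.

[ALP] E. Abi Jaber, M. Larsson and S. Pulido, *Affine Volterra processes*, Ann. Appl. Probab. 29 (2019), 3155–3200.

[CF] O. Cañadas and M. Friesen, *Comparison principles for stochastic Volterra equations*, arXiv:2403.15801.

[GJJ] J. Guyon, T. Jeannin and B. Jourdain, *Positivity and boundedness of solutions to the Guyon–Lekeufack volatility model with general kernels*, arXiv:2611.19604.

[H] F. Huber, *When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik–Salisbury threshold*, arXiv:2612.11270.

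[IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.

[Ka] T. Kaluza, *Über die Koeffizienten reziproker Potenzreihen*, Math. Z. 28 (1928), 161–170.

[NP] D. Nualart and É. Pardoux, *White noise driven quasilinear SPDEs with reflection*, Probab. Theory Related Fields 93 (1992), 77–89.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
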